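\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[most]{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\B}{\mathcal{B}}

\title{Dual canonical webs and negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\sln$ web determines an invariant vector, which may or may not belong to
Lusztig's dual canonical basis. We show that, for every $n$, membership is
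governed by an isoperimetric inequality. A web is dual canonical if the
boundary of every disc crosses at least $4n^2$ edges per enclosed face, and
only if it crosses at least $16/n^3$. In particular, a web whose interior faces
are all large is dual canonical, whatever its edge weights. Dual canonical webs
have logarithmic depth, and for fixed $n$ we recognize them and compute their
leading terms and coefficients in polynomial time. In unbounded rank, a related
construction shows that evaluating Kazhdan--Lusztig polynomials of symmetric
groups is $\#P$-hard. Finally, we give an algorithm that connects any two
strandings of a web by fewer than $n^3$ rounds of simultaneous strand reversals.
\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

An $\sln$ web is a weighted trivalent graph in a half-plane that represents an
invariant of $U_q(\sln)$. Each space of invariants has a preferred basis,
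Lusztig's \emph{dual canonical basis}, whose coefficients are parabolic
Kazhdan--Lusztig polynomials \cite{FKKirillov}. When a web represents a member
of this basis, those polynomials count colorings of a graph. For $n=2$, every
basis vector arises in this way \cite{FrenkelKhovanov}. For $n=3$, the
nonelliptic webs form a basis \cite{Kuperberg}, but Khovanov and Kuperberg
found one with twelve boundary vertices that is not dual canonical \cite{KK}.
In higher rank there are many web bases \cite{Bo,Elias,Fontaine,GPPSS}.

Bo et al.\ \cite{Bo} ask what the structure of an arbitrary web reveals about
its vector, and they point out that the general web bases come with no simple
membership test. We take up this problem for the dual canonical basis.

\begin{tcolorbox}[boxrule=0.4pt, colback=white, colframe=black]
\begin{center}
\emph{Which webs represent dual canonical basis vectors,\\
and can they be recognized efficiently?}
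\end{center}
\end{tcolorbox}

\noindent Our answer is that dual canonical webs are negatively curved. Let
$\iota(G)$ be the smallest ratio, over all discs drawn on a web $G$, of the
number of edges crossed by the boundary of the disc to the number of faces
inside it. We prove that
\[
\iota(G)\geq 4n^2\quad\Longrightarrow\quad G\text{ is dual canonical}
\quad\Longrightarrow\quad \iota(G)\geq 16/n^3 .
\]
Neither bound refers to the edge weights. The constants are not optimized, and
$\iota(G)$ need not decide the matter between them. However, the lower bound
leads to a polynomial-time test that applies to every web.

The known general criteria involve exhaustive search. The test of \cite{KK},
extended to all $n$ in \cite{Mackaay,Tubbenhauer}, inspects the exponents of all
states of the web. For $n=3$, Robert proves that the nonelliptic webs he calls
superficial are dual canonical \cite{RobertFamily}, and he gives a full
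criterion that ranges over sets of faces \cite{RobertRed}. Related problems are
Lusztig's problem of tight monomials \cite{Lusztig,Reineke} and the
classification of Deodhar permutations by Billey and Warrington \cite{BW}. We
know of no earlier polynomial-time test, even for $n=3$. Fontaine, Kamnitzer,
and Kuperberg interpret the nonelliptic condition as nonpositive curvature
\cite{FKK}, and our results place the dual canonical webs on the hyperbolic side
of that picture.

We work with the \emph{strandings} of Russell and Tymoczko \cite{RT}. Each
stranding contributes a monomial and an exponent to the web vector. We call the
largest exponent the \emph{defect} of the web. Dual canonical webs have defect
zero.

In Section~\ref{section: isoperimetry}, we bound the number of faces in a disc
linearly in terms of its perimeter and the defect
(Theorem~\ref{thm: isoperimetry}). The main step is that a web has defect at
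least that of any of its pieces. It follows that every web basis contains webs
of quadratically large defect once $n\geq 3$ (Corollary~\ref{cor: far}).

In Section~\ref{section: converse}, we prove the converse
(Theorem~\ref{thm: converse}). It gives a local condition, analogous to being
nonelliptic, that produces dual canonical vectors in every rank
(Corollary~\ref{cor: large faces}).

In Section~\ref{section: algorithms}, we deduce that dual canonical webs have
logarithmic depth and can be recognized in polynomial time for each fixed $n$.
The same method finds the leading term of an arbitrary web in time exponential
only in its defect (Theorem~\ref{thm: algorithm}). We then let the rank grow,
and we prove that evaluating Kazhdan--Lusztig polynomials of symmetric groups is
$\#P$-hard (Theorem~\ref{thm: KL}). We have not found this statement in the
literature. The closest results we know are the hardness of Kostka numbers with
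binary input \cite{Narayanan} and the use of webs to produce exponentially large
$\mu$-coefficients \cite{GLTV}.

The strandings of a web are related to one another by reversing strands. A
second problem in \cite{Bo} is to connect any two strandings by such moves when
$n\geq4$, and to do so algorithmically for any $n\geq 3$.

\begin{tcolorbox}[boxrule=0.4pt, colback=white, colframe=black]
\begin{center}
\emph{How many strand reversals are needed to pass\\
from one stranding of a web to another?}
\end{center}
\end{tcolorbox}

\noindent For $n=3$, a connecting sequence exists by \cite{bH,Bo,Fisk}. For all
$n$, existence can be deduced from a theorem of Asratian and Casselgren on edge
colorings of regular planar bipartite multigraphs \cite[Corollary 4.6]{AC}. Our
contribution, in Section~\ref{section: reversal}, is an explicit sequence of
linear length, organized into a number of rounds that does not depend on the web
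(Theorem~\ref{thm: rounds}).

\section{Webs, strandings, and heights}\label{section: background}

We follow the conventions of \cite{Bo,RT}, and we describe strandings through
the equivalent binary labelings. Throughout, $n\geq2$, $[n]=\{1,\ldots,n\}$, and
$v=-q$.

\subsection{Webs and web vectors}

\begin{definition}[Webs and strandings]
An {\bf $\sln$ web} is a directed plane graph $G$ below a horizontal axis, with
edge weights in $\{1,\ldots,n-1\}$. It has univalent boundary vertices
$v_1,\ldots,v_m$ on the axis. All other vertices are trivalent, and at each of
them the incoming and outgoing weights agree modulo $n$. A face is a
{\bf boundary face} if it meets the axis, and an {\bf interior face} otherwise.
The unbounded face is $U$.
\begin{itemize}
\item A {\bf stranding} $S$ gives each edge $e$ a vector $b(e)\in\{0,1\}^n$
whose entries sum to the weight of $e$. At each trivalent vertex, the incoming
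vectors minus the outgoing vectors must be a multiple of $\vec1=(1,\ldots,1)$.
We call the indices $1,\ldots,n$ {\bf colors}.
\item The {\bf label} $A_s\subset[n]$ at $v_s$ is the support of $b(e)$ if the
incident edge $e$ points into $v_s$, and is the complement of the support
otherwise. The sizes $k_s=|A_s|$ form the {\bf boundary weight vector} $\vec k$.
The {\bf monomial} of $S$ is $x_S=x_{A_1}\otimes\cdots\otimes x_{A_m}$.
\item For $i<j$, the edges with $b_i\neq b_j$ form disjoint arcs and loops, the
{\bf $(i,j)$-strands}. A strand runs with an edge when $b_i=1$ and against it
when $b_j=1$. An arc is clockwise if it ends to the left of where it starts.
\item {\bf Reversing} an $(i,j)$-strand exchanges $b_i$ and $b_j$ on its edges.
The result is again a stranding \cite{Bo}.
\end{itemize}
\end{definition}

Thus an $(i,j)$-strand ends at $v_s$ when $i\in A_s$ and $j\notin A_s$, and it
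starts there when $j\in A_s$ and $i\notin A_s$. Reversing the direction of an
edge and replacing its weight $w$ by $n-w$ affects neither strands nor labels,
and we make this change freely.

\begin{definition}[Web vector and defect]
The {\bf exponent} $\eps(S)$ is the number of clockwise closed strands of $S$
minus the number of counterclockwise strands, open or closed, counted over all
pairs $i<j$.
\begin{itemize}
\item The {\bf web vector} is $f(G)=\sum_S v^{\eps(S)}x_S$. Web vectors span the
invariant space $\Inv_n(\vec k)$ \cite{RT}.
\item The {\bf leading term} of $f(G)$ is its lexicographically first monomial.
A stranding with this monomial is a {\bf leading term stranding}.
\item The {\bf defect} of $G$ is $D(G)=\max_S\eps(S)$.
\end{itemize}
\end{definition}

The \emph{degree} of a nonzero vector is the largest power of $v$ in its
monomial coefficients, so $D(G)=\deg f(G)$. We will also use Euler's formula in
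the following form. A web with $m$ boundary vertices and $a$ interior faces has
\begin{equation}\label{eq: euler}
\text{at most } m+2a \text{ trivalent vertices.}
\end{equation}

\subsection{Heights and turning}

A stranding determines a \emph{height function} $h$ from the faces of $G$ to
$\Z^n/\Z\vec1$. We set $h(U)=0$, and we require $h$ to increase by $b(e)$ when
$e$ is crossed from its left to its right. The $(i,j)$-strands are the level
curves of $h_i-h_j$, and they have the larger value on their right. The
\emph{type} $\tau(F)=\sum_ih_i(F)\in\Z/n$ is determined by the weights alone.
The two faces along an edge have different types.

For $0\leq t<n$, let $\lambda_t$ be the vector with $t$ ones followed by $n-t$
zeros, and read the index modulo $n$. The difference $\lambda_{t'}-\lambda_t$
agrees modulo $\vec1$ with a binary vector whose entries sum to $t'-t$ modulo
$n$. The following definition therefore makes sense; compare the base stranding
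of \cite{RT}.

\begin{definition}[Sorted strandings]
For $t\in\Z/n$, let $S_t$ be the stranding whose height function is
$F\mapsto\lambda_{\tau(F)+t}-\lambda_t$. We call $S_0$ the {\bf sorted
stranding}. Its monomial depends only on $\vec k$ and is called the {\bf sorted
monomial}.
\end{definition}

Draw $G$ with polygonal edges that meet the axis at right angles. Let $\rot(S)$
be the total clockwise turning of all strands of $S$, measured in full turns. It
is a sum of local contributions from the bends and vertices of the drawing.

\begin{lemma}\label{lem: turning}
Let $G$ have boundary weight vector $\vec k$, and put
$d(\vec k)=\frac12\sum_sk_s(n-k_s)$.
\begin{enumerate}
\item Every stranding satisfies $\eps(S)=\rot(S)-d(\vec k)/2$.
\item $\max_S\rot(S)=-\min_S\rot(S)$.
\item Reversing a clockwise closed $(1,2)$-strand lowers $\rot$ by exactly $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
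A closed strand turns by $\pm1$ and an open strand by $\pm\frac12$. There are
$d(\vec k)$ open strands, which proves (1). Replacing each color $i$ by $n+1-i$
reverses every strand, which proves (2).

For (3), the reversed strand accounts for a change of $-2$. Strands involving
neither color $1$ nor color $2$ are untouched. Fix $j\geq3$, and consider the
$(1,j)$-strands together with the $(2,j)$-strands. Their net flow
$b_1+b_2-2b_j$ along each edge is unchanged. They never traverse an edge in
opposite directions. Hence, at a trivalent vertex, the flows determine how many
of them pass from each edge to each other edge. Their total turning therefore
depends only on the flow.
\end{proof}

\subsection{The dual canonical basis}

A Laurent polynomial is \emph{symmetric} if it is fixed by $v\mapsto v^{-1}$.
Skew Howe duality identifies $\Inv_n(\vec k)$ with a weight space of an
irreducible representation of a quantum general linear group. It identifies webs
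with products of divided powers applied to a highest weight vector
\cite{CKM,RT}, and the dual canonical basis with the canonical basis of that
representation \cite{Mackaay}. We need the following standard consequences.

\begin{theorem}[\cite{BK,FKKirillov,LT,Mackaay}]\label{thm: canonical}
With signs normalized suitably, the dual canonical basis $\B$ of
$\Inv_n(\vec k)$ has these properties.
\begin{enumerate}
\item[(a)] Each $\beta\in\B$ has coefficient $1$ on one monomial $x_\beta$, and
its other coefficients lie in $v^{-1}\N[v^{-1}]$. The monomials $x_\beta$ are
distinct.
\item[(b)] Each web vector is a combination of $\B$ with symmetric coefficients
in $\N[v,v^{-1}]$.
\item[(c)] Each $\beta\in\B$ is a combination of web vectors with symmetric
coefficients in $\Z[v,v^{-1}]$.
\end{enumerate}
\end{theorem}

We call $G$ \emph{dual canonical} if $f(G)\in\B$. The next lemma is the
criterion of \cite{KK,Tubbenhauer} in the language of strandings.

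\begin{lemma}\label{lem: criterion}
Every web has $D(G)\geq0$. A web is dual canonical if and only if it has one
stranding of exponent $0$ and all its other strandings have negative exponent.
\end{lemma}

\begin{proof}
Write $f(G)=\sum c_\beta\beta$ as in (b). It is nonzero because $S_0$ exists.
Each nonzero $c_\beta$ has a term of nonnegative degree. This term also occurs
in the coefficient of $x_\beta$ in $f(G)$, since nothing cancels. So
$D(G)\geq0$. Moreover, the stated condition forces one $c_\beta$ to be $1$ and
the rest to vanish. The converse is (a).
\end{proof}

\begin{example}
Let $n=3$. Take a square with vertices $P,L,Q,R$ in cyclic order. Join $L,P,R$
to $v_2,v_3,v_4$, and join one more vertex $Z$ to $v_1$, $Q$, and $v_5$. Give
every edge weight $1$, and let $L,R,Z$ be sources and $P,Q$ be sinks. This web
appears in \cite[Section 5]{Bo}. Its strandings are its proper edge colorings,
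and here are two of them.
\[
\begin{array}{c|cccccccccc}
 & v_1Z&v_2L&v_3P&v_4R&v_5Z&QZ&PL&PR&QL&QR\\ \hline
S &1&1&1&2&3&2&2&3&3&1\\
S'&1&2&3&3&3&2&1&2&3&1
\end{array}
\]
Each has five strands, all open and clockwise. Both exponents are $0$, so the
web is not dual canonical. Also $x_S$ precedes $x_{S'}$. Thus a stranding whose
open strands are all clockwise need not be a leading term stranding, which
settles a question raised in \cite[Section 3]{Bo}.
\end{example}

\section{An isoperimetric inequality for webs}\label{section: isoperimetry}

We first bound the defect of a web from below by its number of faces. We then
show that this bound may be applied inside any disc.

\begin{definition}[Discs]
A {\bf disc} on $G$ is a closed topological disc $\Delta$ below the axis whose
boundary avoids the vertices and crosses the edges transversally.
\begin{itemize}
\item Let $p(\Delta)$ be the number of crossings, and let $a(\Delta)$ be the
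number of faces of $G$ contained in $\Delta$.
\item After marking a point of $\partial\Delta$ not on $G$, we regard
$G\cap\Delta$ as a web $G_\Delta$ whose unbounded face contains the marked
point. It has $p(\Delta)$ boundary vertices and $a(\Delta)$ interior faces.
\item The {\bf isoperimetric constant} $\iota(G)$ is the infimum of
$p(\Delta)/a(\Delta)$ over discs with $a(\Delta)\geq1$. It is $\infty$ if there
are no such discs.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem: many faces}
A web $H$ with $p$ boundary vertices and $a$ interior faces has
$D(H)\geq a/n-n^2p/16$.
\end{lemma}

\begin{proof}
Some type is shared by at least $a/n$ interior faces. Choose $t$ so that this
type is $1-t$. In $S_t$, up to an additive constant, $h_1-h_2$ equals $1$ on the
faces of type $1-t$ and $0$ on all others. No two faces of the same type are
adjacent. Hence the outer boundary of each interior face of type $1-t$ is a
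clockwise closed $(1,2)$-strand, and these strands are distinct.

By Lemma~\ref{lem: turning}(3), reversing all of them lowers $\rot$ by at least
$2a/n$. By Lemma~\ref{lem: turning}(2), some stranding has $\rot(S)\geq a/n$.
Now use Lemma~\ref{lem: turning}(1) and $d(\vec k)\leq n^2p/8$.
\end{proof}

A stranding of $G_\Delta$ with large exponent need not extend to $G$. To get
around this, we pass through the dual canonical basis of the disc. The next
lemma guarantees that none of its members is lost when the disc is glued back.

\begin{lemma}\label{lem: sorted monomial}
The sorted monomial occurs in every $\beta\in\B$.
\end{lemma}

\begin{proof}
Let $x$ be a monomial of $\beta$, and let $i<j$. By
Theorem~\ref{thm: canonical}(c), $x$ occurs in a web vector. So the number of
its labels containing exactly one of $i$ and $j$ is even, say $2r$. Let $X$ be
the set of monomials obtained from $x$ by choosing $i$ or $j$ afresh in each of
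these labels. Let $x'\in X$ be the monomial in which the choices read
$i,j,i,j,\ldots$ from left to right.

Write $c_y$ for the coefficient of $y$ evaluated at $v=1$. We claim that every
web vector satisfies
\begin{equation}\label{eq: alternating}
\sum_{y\in X}c_y=2^rc_{x'}.
\end{equation}
Group the strandings with monomial in $X$ into classes under reversal of
$(i,j)$-strands. In each class, the open $(i,j)$-strands form a noncrossing
matching of the $2r$ positions. Each arc therefore joins an odd position to an
even one, and exactly one of the $2^r$ orientations of the arcs gives $x'$. This
proves the claim. By (c), equation \eqref{eq: alternating} holds for $\beta$. By
(a), its left side is positive. Hence $x'$ occurs in $\beta$.

For a monomial with labels $A_1,\ldots,A_m$, let $g^{s}\in\Z^n$ be the sum of
the indicator vectors of $A_1,\ldots,A_s$. The monomial is sorted exactly when
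$g^s_i-g^s_j\in\{0,1\}$ for all $s$ and all $i<j$. Passing from $x$ to $x'$
replaces each pair $(g^s_i,g^s_j)$ by the pair with the same sum and with
difference in $\{0,1\}$. If this changes anything, then either
$\sum_{s,l}(g^s_l)^2$ decreases, or it stays the same and $\sum_{s,l}l\,g^s_l$
decreases. A monomial of $\beta$ that minimizes these two quantities, in this
order, is therefore sorted.
\end{proof}

\begin{lemma}\label{lem: monotone}
For every disc $\Delta$ on $G$, we have $D(G)\geq D(G_\Delta)$.
\end{lemma}

\begin{proof}
After an isotopy, $\Delta$ is a rectangle, all crossings are vertical and lie on
its top side, and the marked point lies on its bottom side. For a web $H$ with
the same boundary weight vector as $G_\Delta$, let $G[H]$ be the result of
replacing $G_\Delta$ by $H$.

A stranding of $G[H]$ consists of a stranding of $H$ and a stranding of
$G\setminus\Delta$ that agree along $\partial\Delta$. Turning is additive over
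the two parts. By Lemma~\ref{lem: turning}(1), there is then a linear map
$\Gamma$, independent of $H$, such that
\[
f(G[H])=\Gamma f(H).
\]
In the monomial bases, each entry of $\Gamma$ is a sum of powers of $v$, with
one term for each stranding of $G\setminus\Delta$ having the given labels. For a
suitable $t$, the stranding $S_t$ of $G$ restricts to the sorted stranding of
$G_\Delta$. Hence $\Gamma$ does not annihilate the sorted monomial.

Let $\beta$ be a dual canonical vector for the disc. By
Theorem~\ref{thm: canonical}(a) and Lemma~\ref{lem: sorted monomial}, the vector
$\Gamma\beta$ is nonzero and has coefficients in $\N[v,v^{-1}]$. We claim that
$\deg\Gamma\beta\geq0$. By (c), $\Gamma\beta$ is a combination of vectors
$f(G[H])$ with symmetric coefficients. By (b), it equals $\sum r_\gamma\gamma$,
where $\gamma$ runs over the dual canonical basis for the boundary of $G$ and
the $r_\gamma$ are symmetric. Choose $r_\gamma\neq0$ of largest degree. This
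degree is nonnegative, and by (a) it is also the degree of the coefficient of
$x_\gamma$ in $\Gamma\beta$. This proves the claim.

Now write $f(G_\Delta)=\sum c_\beta\beta$ as in (b). No cancellation occurs in
$f(G)=\sum c_\beta\,\Gamma\beta$. Therefore
$D(G)\geq\max_\beta\deg c_\beta=D(G_\Delta)$.
\end{proof}

\begin{theorem}\label{thm: isoperimetry}
Every disc $\Delta$ on an $\sln$ web $G$ satisfies
\[
a(\Delta)\leq n\,D(G)+\frac{n^3}{16}\,p(\Delta).
\]
In particular, if $G$ is dual canonical, then $\iota(G)\geq16/n^3$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem: many faces} to $G_\Delta$, and then apply
Lemma~\ref{lem: monotone}. A dual canonical web has $D(G)=0$ by
Lemma~\ref{lem: criterion}.
\end{proof}

\begin{corollary}\label{cor: far}
Let $n\geq3$, and let $\vec k$ consist of $nr$ ones. Every web basis of
$\Inv_n(\vec k)$ contains a web with
\[
D(G)\geq\frac{r^2}{2n}-\frac r2-\frac{n^3r}{16}.
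\]
\end{corollary}

\begin{proof}
The monomial $x_1^{\otimes r}\otimes\cdots\otimes x_n^{\otimes r}$ is the
leading term of a web vector \cite[Section 4]{Bo}. So it is the monomial of a
stranding of some web $G$ in the given basis. Map each face to
$(h_1-h_3,h_2-h_3)\in\Z^2$. The boundary faces trace the triangle with corners
$(0,0)$, $(r,0)$, $(r,r)$, which has area $r^2/2$.

This area is the sum, over all trivalent vertices, of the signed areas of the
triangles spanned by the three adjacent faces. The sides of those triangles lie
in $\{0,\pm(1,0),\pm(0,1),\pm(1,1)\}$, so each has area at most $1/2$. Thus $G$
has at least $r^2$ trivalent vertices. By \eqref{eq: euler}, it has at least
$(r^2-nr)/2$ interior faces, and Lemma~\ref{lem: many faces} applies.
\end{proof}

\section{A family of dual canonical webs}\label{section: converse}

For the converse, we build a web outward in steps that preserve the criterion of
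Lemma~\ref{lem: criterion}.

\subsection{Forks, cups, and caps}

We use three operations at the boundary. A \emph{fork} turns a boundary vertex
into a trivalent vertex with two new boundary edges. A \emph{cup} is a new edge
between two new adjacent boundary vertices. A \emph{cap} joins two adjacent
boundary edges whose boundary weights add up to $n$. For $B,C\subset[n]$, put
\begin{align*}
\inv(B,C)&=\#\{(b,c): b\in B\setminus C,\ c\in C\setminus B,\ b>c\},\\
\ell(B)&=\#\{(b,c): b\in B,\ c\notin B,\ b<c\}.
\end{align*}
Then $\ell(B)\leq n^2/4$, and $\ell(B)=0$ exactly when $B$ consists of the
largest $|B|$ colors.

At a fork, the old label $A$ and the new left and right labels $B,C$ satisfy one
of two conditions, according to the weights. Either $A=B\sqcup C$, or else
$A=B\cap C$ and $B\cup C=[n]$. We treat a cup as the second case with
$A=\emptyset$.

\begin{lemma}\label{lem: moves}
The operations affect a stranding as follows.
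\begin{enumerate}
\item A fork or cup with new labels $B,C$ lowers the exponent by $\inv(B,C)$.
For each $A$, exactly one admissible pair has $\inv(B,C)=0$.
\item A cap on labels $B$ (left) and $[n]\setminus B$ (right) raises the
exponent by $\ell(B)$.
\item At a fork, $\ell(C)\leq\ell(A)+\inv(B,C)$. If $\inv(B,C)=0$ and
$\ell(A)>0$, then $\ell(C)<\ell(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each pair $b\in B\setminus C$, $c\in C\setminus B$ creates an arc between
the two new vertices. This arc is counterclockwise exactly when $b>c$. All other
strands keep their orientation. The sets $B\setminus C$ and $C\setminus B$ have
prescribed sizes and partition either $A$ or its complement. The condition
$\inv(B,C)=0$ says that $B\setminus C$ is an initial segment of that set.

(2) Let $k=|B|$. Of the $k(n-k)$ strands through the cap, $\ell(B)$ make a
clockwise half turn and the rest make a counterclockwise half turn. Meanwhile
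$d(\vec k)$ drops by $k(n-k)$. Apply Lemma~\ref{lem: turning}(1).

(3) Counting pairs gives $\ell(C)=\ell(A)+\inv(B,C)-\delta$, where
\[
\delta=\begin{cases}
\#\{(b,z): b\in B,\ z\notin A,\ b<z\} & \text{if } A=B\sqcup C,\\
\#\{(a,c): a\in A,\ c\in C\setminus A,\ a<c\} & \text{if } A=B\cap C.
\end{cases}
\]
Suppose $\inv(B,C)=0$. In the first case $B$ contains $\min A$, and in the
second case $C$ contains $\max([n]\setminus A)$. If $\ell(A)>0$, then
$\min A<\max([n]\setminus A)$, so $\delta\geq1$.
\end{proof}

Only a cap can raise the exponent. We show that enough forks on either side pay
for it. A \emph{comb} is a path of $2n^2$ trivalent vertices joined by single
edges, in order, to consecutive boundary vertices. Removing a comb leaves a web
in which the two edges at the ends of the path become adjacent boundary edges.

\begin{lemma}\label{lem: comb}
Suppose $G'$ is obtained from $G$ by removing a fork, a cup, or a comb. If $G'$
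is dual canonical, then so is $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: criterion}, it suffices to show that each stranding $S'$ of
$G'$ has exactly one extension to $G$ with exponent $\eps(S')$, and that its
other extensions have smaller exponent. For a fork or cup, this is
Lemma~\ref{lem: moves}(1).

A comb is attached at two adjacent boundary vertices of $G'$ in three stages.
First apply $n^2$ forks at the left vertex, each time continuing with the right
output. Next apply $n^2$ forks at the right vertex, each time continuing with
the left output. Finally, cap the two innermost edges.

Consider the left sequence of forks. Let $A^0,A^1,\ldots,A^{n^2}=C$ be the labels
of the continuing edges, and let $\kappa$ be the sum of the values of $\inv$. We
claim that
\begin{equation}\label{eq: paid}
\ell(C)\leq\kappa.
\end{equation}
This is clear if $\kappa\geq n^2/4$. It follows from Lemma~\ref{lem: moves}(3)
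if some $\ell(A^s)$ is zero. In the remaining case, at least $n^2-\kappa$ forks
have $\inv=0$, and each of them lowers $\ell$. This would give
$\ell(C)\leq n^2/4+\kappa-(n^2-\kappa)<0$, which is impossible.

Now reflect the picture and reverse the order of the colors. The same argument
shows that the last label $B$ of the right sequence satisfies
$\ell([n]\setminus B)\leq\kappa'$, where $\kappa'$ is the corresponding sum. The
cap requires $C=[n]\setminus B$. An extension of $S'$ therefore has exponent
\[
\eps(S')-\kappa-\kappa'+\ell(C)\leq\eps(S')-\max(\kappa,\kappa').
\]
There is exactly one way to label the forks with $\kappa=\kappa'=0$. By
\eqref{eq: paid} and its reflection, it has $\ell(C)=\ell([n]\setminus B)=0$.
The two sets $C$ and $[n]\setminus B$ have the same size, so they are equal.
This labeling thus extends over the cap, with exponent $\eps(S')$.
\end{proof}

\subsection{Dismantling a web}

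\begin{theorem}\label{thm: converse}
Every $\sln$ web with $\iota(G)\geq4n^2$ is dual canonical.
\end{theorem}

\begin{proof}
The hypothesis excludes components that do not meet the axis, since such a
component lies in a disc with $p=0$ and $a\geq1$. We induct on the number of
vertices. The empty web is dual canonical. Removing a fork, cup, or comb
produces a web of the form $G_\Delta$, which inherits the hypothesis. By
Lemma~\ref{lem: comb}, it suffices to find one of these three pieces in a
nonempty $G$.

Call a connected component of the union of the closed interior faces a
\emph{cluster}. A cluster has no pinch points because $G$ is trivalent. It has
no holes because every face enclosed by a cycle is interior. So it is a closed
disc. A \emph{leg} of a cluster is an edge attached to it from outside. By the
hypothesis, a cluster with $a$ faces has at least $4n^2a$ legs.

Contract each cluster to a point. The result is a plane forest whose leaves are
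the boundary vertices. Choose a component whose leaves are consecutive on the
axis. If it is a single edge, we have found a cup. Otherwise, root it at its
leftmost leaf, and take an internal node farthest from the root. The children of
this node are consecutive boundary vertices. If the node is a trivalent vertex
of $G$, we have found a fork.

Suppose instead that the node is a cluster with $a$ faces and $p\geq4n^2a$ legs.
All legs but one go directly to consecutive boundary vertices. By Euler's
formula, the cluster has exactly $2a-2$ vertices that carry no leg. Along its
boundary cycle, the $p-1$ legs therefore fall into at most $2a-1$ runs attached
at consecutive vertices. Some run has at least $(4n^2a-1)/(2a-1)\geq2n^2$ legs,
and so it contains a comb.
\end{proof}

\begin{corollary}\label{cor: large faces}
If every interior face of an $\sln$ web has at least $12n^2+6$ vertices, then
the web is dual canonical.
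\end{corollary}

\begin{proof}
Each trivalent vertex lies on at most three faces. Applying \eqref{eq: euler} to
$G_\Delta$ gives $(12n^2+6)\,a(\Delta)\leq3p(\Delta)+6a(\Delta)$. Hence
$\iota(G)\geq4n^2$.
\end{proof}

\section{Recognizing dual canonical webs}\label{section: algorithms}

\subsection{Fixed rank}

We use a variant of the integral depth of \cite{Bo}, measured from the whole
axis instead of from $U$.

\begin{definition}[Interior depth]
The {\bf interior depth} of a face is its distance in the dual graph from the
set of boundary faces. Let $R(G)$ be the largest interior depth of a face of
$G$.
\end{definition}

\begin{lemma}\label{lem: depth}
A web with $a\geq1$ interior faces satisfies
$R(G)\leq nD(G)+1+\frac{n^3}{4}\ln a$.
\end{lemma}

\begin{proof}
Put $R=R(G)$ and $D=D(G)$, and fix a face $F$ of interior depth $R$. For
$1\leq j\leq R$, consider the subgraph of the dual graph induced by the faces of
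interior depth at least $j$. Let $K_j$ be its component containing $F$. Then
$K_1\supsetneq K_2\supsetneq\cdots\supsetneq K_R$.

Every face outside $K_j$ reaches a boundary face by a path that avoids $K_j$.
Hence the closed faces of $K_j$ form a closed disc. Let $\Delta_j$ be a thin
neighborhood of this disc, so that $a(\Delta_j)=|K_j|$.

For $j\geq2$, the circle $\partial\Delta_j$ passes through a cyclic sequence of
faces of $K_{j-1}\setminus K_j$, changing face at each crossing. By planarity,
this sequence has no subsequence of the form $F',F'',F',F''$ with $F'\neq F''$.
A cyclic sequence with this property and with distinct neighboring terms has
length at most twice its number of different terms. Thus
$p(\Delta_j)\leq2(|K_{j-1}|-|K_j|)$.

Put $y_j=|K_j|-nD$. Theorem~\ref{thm: isoperimetry} gives
$y_j\leq\frac{n^3}8(y_{j-1}-y_j)$, that is,
\[
y_j\leq\frac{n^3}{n^3+8}\,y_{j-1}.
\]
We have $y_1\leq a$ and $\ln(1+8/n^3)\geq4/n^3$. So $y_j\geq1$ implies
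$j\leq1+\frac{n^3}4\ln a$. The numbers $|K_j|$ are distinct positive integers,
so at most $nD$ indices have $y_j\leq0$.
\end{proof}

Write $|G|$ for the number of edges of $G$. A web is given to an algorithm as a
weighted graph with a combinatorial embedding.

\begin{theorem}\label{thm: algorithm}
Fix $n\geq2$.
\begin{enumerate}
\item There is a polynomial-time algorithm that decides whether an $\sln$ web is
dual canonical.
\item For an arbitrary $\sln$ web $G$, one can compute the defect, any specified
coefficient of $f(G)$, and a leading term stranding in time
$2^{O(D(G))}|G|^{O(1)}$. For dual canonical webs, this is polynomial time.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R=R(G)$. If we erase the axis, all boundary faces merge into the outer
face. Repeatedly deleting the vertices on the outer face then removes every
vertex within $R+1$ steps. So $G$ is $(R+1)$-outerplanar and has treewidth at
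most $3R+2$ \cite{Bodlaender}. A tree decomposition of width $O(R+1)$ can be
found in time $2^{O(R)}|G|^{O(1)}$ \cite[Chapter 7]{Cygan}.

Compute, in polynomial time, a drawing with horizontal and vertical segments
\cite{Tamassia}. By Lemma~\ref{lem: turning}(1), $\eps(S)$ is a constant plus a
sum of quarter-integers, each depending only on the vectors $b(e)$ at one vertex
or edge. The condition defining a stranding is local in the same sense. We can
therefore apply dynamic programming over the tree decomposition, recording
$b(e)$ for the edges at the vertices of each bag. This computes
$\sum v^{\eps(S)}$, summed over the strandings with prescribed values on any
chosen set of edges, in time $2^{O(nR)}|G|^{O(1)}$.

With nothing prescribed, this sum gives the defect and the criterion of
Lemma~\ref{lem: criterion}. With all boundary labels prescribed, it gives a
coefficient of $f(G)$. To find a leading term stranding, fix the labels at
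$v_1,v_2,\ldots$ in turn, each time choosing the first label that keeps the sum
nonzero. Then fix the remaining edges in the same way. Lemma~\ref{lem: depth}
bounds the running time and proves (2).

For (1), compute $R$ by breadth-first search. If $G$ has $a\geq1$ interior faces
and $R>1+\frac{n^3}4\ln a$, then $D(G)>0$ by Lemma~\ref{lem: depth}, and $G$ is
not dual canonical. Otherwise the computation above takes polynomial time.
\end{proof}

\subsection{Unbounded rank}

The degree of the polynomial in Theorem~\ref{thm: algorithm} grows with $n$. The
Kazhdan--Lusztig polynomials $P_{x,w}$ of $S_N$ are coefficients of dual
canonical vectors in rank $n=N$ \cite{FKKirillov}, and we now show that they are
hard to compute. The construction is modeled on a web with $2k-1$ interior faces
and very heavy edges. We give it in geometric form, with a subspace for each
face, so that no translation is needed. Here the role of
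Lemma~\ref{lem: criterion} is played by smallness of a resolution, as in
\cite{Zelevinsky}.

Fix $k\geq2$ and put $M=k^2+k$. Let $0=a_0<a_1<\cdots<a_k$ and
$0=b_0<b_1<\cdots<b_k$ be integers with all consecutive differences at least
$M$. Put $N=a_k+b_k+ka_k+k^2$. Let $Y$ be the variety of quadruples of flags
$(E_\bullet,F_\bullet,V_\bullet,W_\bullet)$ in $\mathbb{C}^N$, each indexed by
$1,\ldots,k$, such that
\[
\dim E_i=a_i,\quad \dim F_i=b_i,\quad \dim V_i=\dim W_i=i,\quad
V_i\subset E_i,\quad W_i\subset F_i,\quad V_k=W_k.
\]
Choosing $E_\bullet$, then $V_1,\ldots,V_k$, then $W_\bullet$, and then
$F_k,\ldots,F_1$ exhibits $Y$ as a tower of Grassmannian bundles. So $Y$ is
smooth, projective, and irreducible. Let $\pi:Y\to X$ be the projection onto the
set $X$ of pairs $(E_\bullet,F_\bullet)$ that occur.

\begin{lemma}\label{lem: small}
The map $\pi$ is a small resolution, and $X$ is the closure of the $GL_N$-orbit
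on which $\dim(E_i\cap F_j)=\max(0,i+j-k)$ for all $i,j$.
\end{lemma}

\begin{proof}
Let $Z_1\subset Y$ be the locus where $E_k\cap F_k\neq V_k$. This condition says
that $F_k/V_k$ meets $E_k/V_k$ nontrivially. So $Z_1$ has codimension
$N-a_k-b_k+k+1>ka_k+k^2$.

Let $Z_2$ be the locus where $V_k\cap E_i\neq V_i$ or $W_k\cap F_i\neq W_i$ for
some $i$. The first condition implies $V_j\subset V_{j-1}+E_i$ for some $j>i$.
This confines the line $V_j/V_{j-1}$ to a subspace of $E_j/V_{j-1}$ of
codimension at least $M-(k-1)>k^2$. The second condition is symmetric. So $Z_2$
has codimension greater than $k^2$.

A point outside $Z_1\cup Z_2$ is the only point of its fiber, because
$V_k=E_k\cap F_k$, $V_i=V_k\cap E_i$, and $W_i=V_k\cap F_i$. Thus $\pi$ is
birational. At a general such point the flags $V_\bullet$ and $W_\bullet$ are
opposite, which identifies the dense orbit of $X$.

Every fiber has dimension at most $ka_k+k^2$. Each fiber is either contained in
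$Z_1$ or disjoint from it. In the latter case $V_k$ is determined, so the fiber
has dimension at most $k^2$. For $r\geq1$, let $X_r$ be the locus where the
fiber has dimension at least $r$. If $r\leq k^2$, then
$\pi^{-1}(X_r)\subset Z_1\cup Z_2$. If $r>k^2$, then $\pi^{-1}(X_r)\subset Z_1$.
In both cases $\pi^{-1}(X_r)$ is empty or has codimension greater than $r$.
Hence $X_r$ is empty or has codimension greater than $2r$ in $X$, and $\pi$ is
small.
\end{proof}

\begin{theorem}\label{thm: KL}
Computing $P_{x,w}(1)$, given permutations $x,w\in S_N$ in one-line notation, is
$\#P$-hard under polynomial-time Turing reductions.
\end{theorem}

\begin{proof}
Let $(m_{ij})$ be a $k\times k$ matrix of integers $m_{ij}\geq M$. Take disjoint
sets of standard basis vectors, with $m_{ij}$ vectors in the set indexed by
$(i,j)$. Let $E_i$ be spanned by the sets with first index at most $i$, and let
$F_j$ be spanned by the sets with second index at most $j$. This determines
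$a_i$, $b_j$, and $N$ as above, and
\[
c_{ij}:=\dim(E_i\cap F_j)=\sum_{i'\leq i,\ j'\leq j}m_{i'j'}.
\]
The pair $(E_\bullet,F_\bullet)$ lies in $X$ because $c_{11}\geq k$.

Orbits on pairs of flags correspond to double cosets in $S_N$. Let $x$ and $w$
be the longest representatives for the orbit of $(E_\bullet,F_\bullet)$ and for
the dense orbit of $X$. Both can be read from the intersection dimensions in
time polynomial in $N$. The local intersection cohomology of $X$ at
$(E_\bullet,F_\bullet)$ lies in even degrees and has total dimension
$P_{x,w}(1)$ \cite{KL}. Since $\pi$ is small, it equals the cohomology of the
fiber \cite{GM}. So $P_{x,w}(1)$ is the Euler characteristic of the fiber, which
is the number of its points fixed by the diagonal torus.

At a fixed point, $V_\bullet$ is given by a list of $k$ distinct basis vectors,
and $W_\bullet$ is given by a reordering of that list. Hence
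\[
P_{x,w}(1)=\sum_{\sigma\in S_k}
\#\bigl\{(e_1,\ldots,e_k)\text{ distinct basis vectors}:
e_i\in E_i\cap F_{\sigma(i)}\text{ for all }i\bigr\}.
\]
Sort the tuples according to the sets containing $e_1,\ldots,e_k$. The right
side becomes a sum of products of falling factorials in the $m_{ij}$. It is thus
a polynomial $\Phi(m)$ of degree $k$, and its homogeneous part of degree $k$ is
$\sum_\sigma\prod_ic_{i\sigma(i)}=\operatorname{per}(c)$.

Now let $A$ be a $k\times k$ matrix with entries in $\{0,1\}$, and put
$A_{0j}=A_{i0}=0$. For integers $s\geq3$ and $t\geq M$, set
\[
m_{ij}=t\,(A_{ij}-A_{i-1,j}-A_{i,j-1}+A_{i-1,j-1}+s).
\]
Then $m_{ij}\geq M$ and $c_{ij}=t(A_{ij}+s\,ij)$. The value $\Phi(m)$ is a
polynomial of degree at most $k$ in each of $s$ and $t$. Its coefficient of
$s^0t^k$ is $\operatorname{per}(A)$. We recover this coefficient by
interpolation from the values at $3\leq s\leq k+3$ and $M\leq t\leq M+k$. Each
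of these values is a number $P_{x,w}(1)$ with $N=O(k^6)$. Computing
$\operatorname{per}(A)$ is $\#P$-hard \cite{Valiant}, so the theorem follows.
\end{proof}

\section{Strand reversal in boundedly many rounds}\label{section: reversal}

A \emph{round} chooses a pair $i<j$ and reverses some set of $(i,j)$-strands. We
connect each stranding to $S_0$ by acting on its heights at all faces
simultaneously. The approach is related to sorting in alcoved polytopes
\cite{LP} and to counting networks \cite{AHS}.

\begin{lemma}\label{lem: round}
Let $\varphi:\Z\to\Z$ satisfy $\varphi(0)=0$ and
$\varphi(d+1)-\varphi(d)\in\{0,1\}$ for all $d$. For any stranding and any
$i<j$, a single round replaces $(h_i,h_j)$ at every face by
\[
\bigl(h_i-\varphi(h_i-h_j),\ h_j+\varphi(h_i-h_j)\bigr).
\]
\end{lemma}

\begin{proof}
Along an $(i,j)$-strand, $h_i-h_j$ has a constant value $d$ on the left and
$d+1$ on the right. Reverse the strand exactly when
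$\varphi(d+1)-\varphi(d)=1$. The displayed function vanishes at $U$. Across a
reversed strand, its two increments are those of $(h_i,h_j)$ interchanged.
Across every other edge, they are unchanged. So it gives the new heights.
\end{proof}

We use two such maps. A \emph{comparison}, with $\varphi(d)=\min(d,0)$, puts the
larger of $h_i$ and $h_j$ in position $i$. An \emph{$r$-division}, with
$\varphi(d)=\lfloor d/r\rfloor$, replaces $h_i$ by $\lceil((r-1)h_i+h_j)/r\rceil$
and preserves $h_i+h_j$. Call a tuple $(z_1,\ldots,z_k)$ of integers
\emph{sorted} if $z_1\geq\cdots\geq z_k\geq z_1-1$.

\begin{lemma}\label{lem: network}
There is a fixed sequence of fewer than $n^3/3$ comparisons and divisions that
takes every $z\in\Z^n$ to the sorted vector with the same sum.
\end{lemma}

\begin{proof}
Suppose $(z_1,\ldots,z_{k-1})$ is sorted. Choose an integer $u$ such that the
mean of $z_1,\ldots,z_k$ lies in $[u,u+1]$. For $i=k-1,\ldots,1$ in turn, apply
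an $(i+1)$-division to positions $i$ and $k$. We claim that, just before this
step, the mean of $z_1,\ldots,z_i,z_k$ lies in $[u,u+1]$, and that the step
leaves $z_i\in\{u,u+1\}$.

Put $r=i+1$, and let $T$ be the sum of these $r$ entries. The entries
$z_1,\ldots,z_i$ are still sorted, so their sum is $iz_i+\rho$ with
$0\leq\rho<i$. The new value of $z_i$ is $\lceil(T-\rho)/r\rceil$. This is
$\lfloor T/r\rfloor$ or $\lceil T/r\rceil$, so it lies in $\{u,u+1\}$. It also
follows that the other $r-1$ entries have mean in $[u,u+1]$. This proves the
claim by induction.

After the last division, all of $z_1,\ldots,z_k$ lie in $\{u,u+1\}$. The
$\binom k2$ comparisons of a bubble sort then make this tuple sorted. Doing this
for $k=2,\ldots,n$ takes $\binom n2+\binom{n+1}3<n^3/3$ steps.
\end{proof}

\begin{theorem}\label{thm: rounds}
Any two strandings of an $\sln$ web $G$ are connected by fewer than $n^3$ rounds,
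and hence by at most $n^3|G|$ strand reversals. The pairs of colors used in the
rounds depend only on $n$, and the reversals can be found in polynomial time.
\end{theorem}

\begin{proof}
Apply the sequence of Lemma~\ref{lem: network} to the heights of a stranding,
using Lemma~\ref{lem: round} at each step. The final height of a face $F$ is a
sorted vector whose sum is $\tau(F)$ modulo $n$. It therefore equals
$\lambda_{\tau(F)}$ modulo $\vec1$, and we have reached $S_0$. Do the same for
the second stranding, and run its rounds backward. The strands reversed in one
round have no edges in common, so there are at most $|G|$ of them.
\end{proof}

\begin{remark}
The linear dependence on $|G|$ cannot be improved. If $G$ consists of disjoint
cups, then each reversal changes only one cup. Combining
Theorems~\ref{thm: algorithm} and~\ref{thm: rounds}, we can compute a sequence
of reversals from any stranding to a leading term stranding in time
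$2^{O(D(G))}|G|^{O(1)}$ for fixed $n$. We do not know the best constants in
Theorems~\ref{thm: isoperimetry} and~\ref{thm: converse}, or the complexity of
recognizing dual canonical webs when $n$ is part of the input.
\end{remark}

\end{document}
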